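\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\nab}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Hb}{{}_0H^1}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
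\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title[Surfactant-driven surface waves]{Coercivity and stability of surfactant-driven surface waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a horizontally periodic layer of viscous incompressible fluid whose free surface carries an insoluble surfactant. Kim and Tice showed that small perturbations of the flat equilibrium decay exponentially. We give a short proof of their theorem, in the same norms and under the same hypotheses. After a change of the velocity unknown, the whole system becomes one parabolic equation with a coercive linear part. One linear proposition and one nonlinear lemma then give both the a priori estimate and, by a contraction on the time half-line, global existence and uniqueness. No local existence theorem is used.
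\end{abstract}

\maketitle

\section{Introduction}

\subsection{Surfactant-driven flows}

A surfactant lowers the tension of the surface on which it lies. Where it is unevenly spread it drags the fluid along that surface, and the flow in turn redistributes it. Kim and Tice \cite{KT} proved that a periodic layer of viscous fluid with an insoluble surfactant is exponentially stable. They derive an a priori estimate by a nonlinear energy method and combine it with a local existence theorem, which they state without proof. Tice and Wu \cite{TW} treated soluble surfactants along the same lines, and two-phase models are studied by maximal regularity in \cite{BPS,BKP}.

For constant surface tension, global solutions go back to Beale \cite{B2}. Exponential decay in the periodic case is due to Nishida, Teramoto and Yoshihara \cite{NTY}. Energy methods in the spaces used here appear in Wang--Tice--Kim \cite{WTK} and Cheng--Zheng \cite{CZ}. The purpose of this paper is to give a simpler proof of the results of \cite{KT} that also includes the construction of solutions.

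\subsection{Formulation of equations}

We use the flattened equations of \cite{KT}, in which viscosity and gravity are scaled to one. Fix $L_1,L_2,b>0$, a diffusion constant $\gamma>0$ and an equilibrium concentration $c_0>0$. Let $\Sigma=(\mathbb{R}/L_1\mathbb{Z})\times(\mathbb{R}/L_2\mathbb{Z})$ and $\Omega=\Sigma\times(-b,0)$. We identify $\Sigma$ with the top of $\Omega$ and call the bottom $\Sigma_b$. A subscript $*$ marks horizontal components and derivatives, and $\bar f$ is the harmonic extension of $f:\Sigma\to\mathbb{R}$ to $\{x_3<0\}$.

The free surface is the graph of $\eta(\cdot,t)$, and the fluid domain is the image of $\Omega$ under $\Theta=x+\theta e_3$, where
\[
\theta=\tilde b\,\bar\eta,\qquad \tilde b=1+x_3/b,\qquad J=\det\nab\Theta=1+\p_3\theta,\qquad \A=(\nab\Theta)^{-T}.
\]
The operators $\nab_\A$, $\dv_\A$, $\sg_\A$ arise from $\nab$, $\dv$ and $\sg u=\nab u+\nab u^T$ on replacing $\p_i$ by $\A_{ij}\p_j$, and $S_\A(p,u)=pI-\sg_\A u$. On $\Sigma$ we put $\N=(-\nab_*\eta,1)$, $W=|\N|$, $\nu=\N/W$, $\mathcal{H}=\dv_*(\nab_*\eta/W)$, and
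\begin{gather*}
\nab_\Gamma f=\nab_*f-\nu\,(\nu_*\cdot\nab_*f),\qquad \dv_\Gamma u=\dv_*u-\nu\cdot(\nu_*\cdot\nab_*)u,\\
\Delta_\Gamma f=\dv_\Gamma\nab_\Gamma f=W^{-1}\dv_*\big(W(I-\nu_*\otimes\nu_*)\nab_*f\big).
\end{gather*}
The velocity $u$, the pressure $p$, the height $\eta$ and the concentration $\tilde c=c_0+c$ satisfy
\begin{equation}\label{sys}
\begin{cases}
\dt u-J^{-1}\dt\theta\,\p_3u+u\cdot\nab_\A u+\dv_\A S_\A(p,u)=0&\text{in }\Omega\\
\dv_\A u=0&\text{in }\Omega\\
\dt\eta=u\cdot\N&\text{on }\Sigma\\
S_\A(p,u)\N=\tau:=(\eta-\sigma(\tilde c)\mathcal{H})\N-W\sigma'(\tilde c)\nab_\Gamma c&\text{on }\Sigma\\
\dt c+\cR=0,\quad \cR:=u_*\cdot\nab_*c+\tilde c\,\dv_\Gamma u-\gamma\Delta_\Gamma c&\text{on }\Sigma\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
In \cite{KT} the surface tension $\sigma\in C^3([0,\infty))$ is nonnegative and strictly decreasing. We use only that $\sigma$ is $C^3$ near $c_0$ and that
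\[
\sigma_0:=\sigma(c_0)>0,\qquad \sigma_0':=\sigma'(c_0)\le0 .
\]

\subsection{Conservation of surfactant mass}

Let $m=\int_\Sigma\tilde c\,W-c_0|\Sigma|$. As in \cite{KT}, we assume throughout that
\begin{equation}\label{normal}
\int_\Sigma\eta=0\quad\text{and}\quad m=0\qquad\text{at }t=0 .
\end{equation}
Differentiating $\dt\eta=u\cdot\N$ in $x_*$ gives $\dt W+\dv_*(Wu_*)=W\dv_\Gamma u$. Since $\int_\Sigma W\Delta_\Gamma c=0$, it follows that $m'=\int_\Sigma W(\dt c+\cR)$. We may therefore replace the fifth equation of \eqref{sys} by
\begin{equation}\label{damped}
\dt c+\cR+m=0 .
\end{equation}
Indeed, the original equation gives $m'=0$ and \eqref{damped} gives $m'=-m\int_\Sigma W$, so $m\equiv0$ in both cases. The extra term will damp the mean of $c$.

\section{Main results and discussion}

\subsection{Main results}

Write $\norm{\cdot}_s$ and $\norm{\cdot}_{\Sigma,s}$ for the norms of $H^s(\Omega)$ and $H^s(\Sigma)$. The energy and dissipation of \cite{KT} are
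\begin{align*}
\E&=\norm{u}_2^2+\norm{\dt u}_0^2+\norm{p}_1^2+\norm{\eta}_{\Sigma,3}^2+\norm{\dt\eta}_{\Sigma,3/2}^2+\norm{\dt^2\eta}_{\Sigma,-1/2}^2+\norm{c}_{\Sigma,2}^2+\norm{\dt c}_{\Sigma,0}^2,\\
\D&=\norm{u}_3^2+\norm{\dt u}_1^2+\norm{p}_2^2+\norm{\eta}_{\Sigma,7/2}^2+\norm{\dt\eta}_{\Sigma,5/2}^2+\norm{\dt^2\eta}_{\Sigma,1/2}^2+\norm{c}_{\Sigma,3}^2+\norm{\dt c}_{\Sigma,1}^2 .
\end{align*}
A \emph{strong solution} on $[0,T]$ satisfies \eqref{sys} almost everywhere and has $\sup_{[0,T]}\E+\int_0^T\D<\infty$. Suprema in time are essential suprema, and $T=\infty$ is allowed. For initial data $(u_0,\eta_0,\tilde c_0)$ we set
\[
\E_0=\norm{u_0}_2^2+\norm{\eta_0}_{\Sigma,3}^2+\norm{\tilde c_0-c_0}_{\Sigma,2}^2\le\E(0).
\]
The first result is the a priori estimate, \cite[Theorem 1]{KT}.

\begin{thmintro}[Proved in Section \ref{sec_decay}]\label{thm1}
There are universal constants $\delta_*,\lambda>0$, independent of $T$, such that every strong solution of \eqref{sys}, \eqref{normal} on $[0,T]$ with $\sup_{[0,T]}\E\le\delta_*$ satisfies
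\begin{equation}\label{main}
\sup_{0\le t\le T}e^{\lambda t}\E(t)+\int_0^T\D(t)\,dt\ls\E_0 .
\end{equation}
\end{thmintro}

Let $\Pi$ be the orthogonal projection onto $\N^\perp$. We call $(u,\eta,c)$ \emph{compatible} if
\begin{equation}\label{compat}
\dv_\A u=0\text{ in }\Omega,\qquad u=0\text{ on }\Sigma_b,\qquad \Pi(\sg_\A u\,\N)=W\sigma'(\tilde c)\nab_\Gamma c\text{ on }\Sigma .
\end{equation}
The last condition is the tangential part of the stress condition, so a strong solution is compatible at almost every time. The second result is \cite[Theorem 3]{KT}.

\begin{thmintro}[Proved in Section \ref{sec_gwp}]\label{thm2}
There is a universal $\kappa>0$ with the following property. If the initial data satisfy \eqref{normal}, \eqref{compat} and $\E_0\le\kappa$, then \eqref{sys} has a strong solution on $[0,\infty)$, and \eqref{main} holds with $T=\infty$. Every strong solution on an interval $[0,T]$ with the same data coincides with it. Each $\Theta(\cdot,t)$ is a $C^1$ diffeomorphism.
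\end{thmintro}

\begin{remark}
A strictly decreasing $\sigma$ may have $\sigma_0'=0$. The energy identities of \cite{KT} give $c$ the weight $-\sigma_0'/c_0$ and so do not control it in that case. The proof below covers it.
\end{remark}

\subsection{Summary of methods and plan of paper}

The difficulty is that the physical dissipation does not contain $\eta$. The proof in \cite{KT} uses two linearizations of \eqref{sys}, each with its own energy identity, and adds a pressure correction to the energy. It then recovers $\eta$ and the remaining derivatives from two kinds of Stokes estimate. The nonlinear terms are bounded one at a time, some by appeal to \cite{WTK}. We instead put $\eta$ into the dissipation at the outset.

\textbf{Coercivity:} In Section \ref{sec_form} we pass to a solenoidal velocity $v$ with $\dt\eta=v_3$, which removes the pressure from the weak formulation. We then take as unknown $z=v+\ep B\eta$, where $B\eta$ is solenoidal with normal trace $|D|\eta=(-\Delta_*)^{1/2}\eta$. The kinematic condition becomes the parabolic equation $\dt\eta+\ep|D|\eta=z_3$. The whole system becomes $\sM\dt U+\sA U=\sN(U)$ for $U=(z,\eta,c)$, with $\sA$ bounded and coercive.

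\textbf{Nonlinear estimates:} The terms of $\sN$ have only five shapes, which are treated in Section \ref{sec_nlin}. We never expand the time derivative of $\sN$, because a single Lipschitz bound controls it. The same bound gives the contraction and uniqueness.

\textbf{Linear estimates:} Since $\sA$ is coercive, Lions' form of the Lax--Milgram lemma constructs $\dt U$ and bounds it in one step. The basic energy inequality and Stokes regularity give the spatial derivatives. This is Section \ref{sec_lin}.

\textbf{Bounds and decay:} Section \ref{sec_main} combines these estimates. Absorption gives Theorem \ref{thm1}, and iteration gives Theorem \ref{thm2}.

Several ingredients are borrowed. The passage from $u$ to $v$ is Beale's \cite{B2}, and is also used in \cite{NTY,WTK}. Pairing the velocity with a solenoidal extension of the height is the generalized energy device of Padula and Solonnikov \cite{PS,So}. Guo and Tice \cite{GT2} obtain $H^{3/2}$ control of a capillary surface from a related test function. Writing such a correction as a change of unknown parallels the effective velocity of compressible flow \cite{H}. Solving a time-differentiated weak problem and then applying elliptic regularity follows \cite{CS,GT1}. Contraction in a weaker norm is standard, and the final decay argument is Datko's \cite{D}. What we add is the observation that the shift by $\ep B\eta$ makes the entire linearized system coercive, and the shorter proof that results.

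\subsection{Definitions and terminology}

A constant is \emph{universal} if it depends only on $L_1,L_2,b,\gamma,c_0,\sigma$. We write $\ls$ and $\simeq$ for inequalities and equivalences up to such constants. The letter $\delta$ is a small universal constant, which we decrease finitely many times. Integrals over $\Sigma$ also denote duality pairings. We set $\cL=1-\sigma_0\Delta_*$, and $|D|^{-1}$ is taken to annihilate constants. Finally,
\[
\Hb=\{\phi\in H^1(\Omega;\mathbb{R}^3):\phi|_{\Sigma_b}=0\},\qquad V=\{\phi\in\Hb:\dv\phi=0\}.
\]
We use freely the trace and Sobolev inequalities, Korn's inequality $\norm{\phi}_1\ls\norm{\sg\phi}_0$ on $\Hb$, and the bound $\norm{\bar f}_j\ls\norm{f}_{\Sigma,j-1/2}$ for $j\ge1$. For $\phi\in V$ the divergence theorem gives $\int_\Sigma f\phi_3=\int_\Omega\nab\bar f\cdot\phi$, so
\begin{equation}\label{ntrace}
\int_\Sigma\phi_3=0\qquad\text{and}\qquad\norm{\phi_3}_{\Sigma,-1/2}\ls\norm{\phi}_0 .
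\end{equation}
The other classical facts we need are stated in Appendix \ref{app}.

\section{A coercive form of the equations}\label{sec_form}

\subsection{Change of unknowns}

Let $P=J^{-1}\nab\Theta$ and $M=JP^TP$. Both are smooth functions of $\nab\theta$ near $0$, where they equal $I$. Define
\[
v=P^{-1}u=(Ju_*,\,u_3-u_*\cdot\nab_*\theta).
\]
We have $\p_j(J\A_{ij})=0$ in $\Omega$ and $J\A e_3=\N$ on $\Sigma$. Hence, for every vector field $\phi$,
\begin{equation}\label{piola}
J\dv_\A(P\phi)=\dv\phi\ \text{ in }\Omega,\qquad \N\cdot P\phi=\phi_3\ \text{ on }\Sigma .
\end{equation}
The second, third and sixth equations of \eqref{sys} thus say that $v\in V$ and $\dt\eta=v_3$. In particular $\eta$ keeps zero mean.

For a function $\zeta$ on $\Sigma$ put
\[
\Psi\zeta=\tilde b^{\,2}\,\overline{|D|^{-1}\zeta},\qquad B\zeta=(\p_3\nab_*\Psi\zeta,\,-\Delta_*\Psi\zeta).
\]
The field $B\zeta$ is solenoidal and vanishes on $\Sigma_b$. Moreover
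\begin{equation}\label{B}
(B\zeta)_3=|D|\zeta\ \text{ on }\Sigma,\qquad\norm{B\zeta}_j\ls\norm{\Psi\zeta}_{j+2}\ls\norm{\zeta}_{\Sigma,j+1/2}\quad(j\ge0).
\end{equation}
When $B$, $\Psi$ or the bar is applied to $v_3$, we mean its trace on $\Sigma$. With $\ep\in(0,1]$ to be fixed in Proposition \ref{coercive}, our unknown is
\[
U=(z,\eta,c),\qquad z=v+\ep B\eta .
\]
From now on $v=z-\ep B\eta$, $u=Pv$, $\theta$, $\tau$, and so on, are regarded as functions of $U$. We measure $U$ in the spaces
\[
X_0=H^0\times H^1\times H^0,\quad X_1=H^1\times H^{3/2}\times H^1,\quad X_2=H^2\times H^3\times H^2,\quad X_3=H^3\times H^{7/2}\times H^3,
\]
where the first factor is over $\Omega$ and the others are over $\Sigma$. The constraints define the closed subspace
\[
\bV=\Big\{(\phi,\zeta,\chi)\in X_1:\phi\in V,\ \int_\Sigma\zeta=0\Big\}.
\]
By \eqref{B} and Lemma \ref{tools},
\begin{equation}\label{equiv}
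\begin{gathered}
\norm{U}_{X_2}\simeq\norm{u}_2+\norm{\eta}_{\Sigma,3}+\norm{c}_{\Sigma,2},\qquad
\norm{U}_{X_3}\simeq\norm{u}_3+\norm{\eta}_{\Sigma,7/2}+\norm{c}_{\Sigma,3},\\
\norm{\dt u-P\dt v}_1\ls\norm{\dt\eta}_{\Sigma,3/2},
\end{gathered}
\end{equation}
provided that either side of the first relation is at most $\delta$. In that case also $J\ge1/2$, so $\Theta$ is a $C^1$ diffeomorphism.

For paths we use the space $\XX_T$ with norm
\[
\norm{U}_{\XX_T}^2=\sup_{[0,T]}\big(\norm{U}_{X_2}^2+\norm{\dt\eta}_{\Sigma,1/2}^2\big)+\int_0^T\big(\norm{U}_{X_3}^2+\norm{\dt U}_{X_1}^2\big).
\]
Since $P^{-1}$ is affine in $\nab\theta$, every strong solution, small or not, has $U\in\XX_T$. By Lemma \ref{tools}(3) it also has $U\in C([0,T];X_2)$.

\subsection{Weak form}

Set $k=(\ep-\sigma_0')/c_0>0$. Let $\vartheta=\tilde b\,\overline{v_3}$, which equals $\dt\theta$ when $\dt\eta=v_3$, and let
\[
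\mathcal{I}=\big(P'(\nab\theta)\nab\vartheta\big)v-J^{-1}\vartheta\,\p_3u+u\cdot\nab_\A u .
\]
For $Z=(\phi,\zeta,\chi)\in X_1$ with $\phi\in\Hb$ we define
\begin{align*}
\br{\sM U,Z}&=\int_\Omega Mz\cdot\phi+\int_\Sigma\big(\eta\,\cL\zeta+kc\chi\big),\\
\br{\sQ(U),Z}&=\int_\Omega\Big(\frac J2\,\sg_\A u:\sg_\A(P\phi)+J\mathcal{I}\cdot P\phi-\ep MBv_3\cdot\phi\Big)\\
&\quad+\int_\Sigma\big(\tau\cdot P\phi-v_3\,\cL\zeta+k(\cR+m)\chi\big).
\end{align*}
Suppose that $\dt\eta=v_3$. Then $\dt v=\dt z-\ep Bv_3$, and an integration by parts using \eqref{piola} gives
\begin{equation}\label{ibp}
\br{\sM\dt U+\sQ(U),(\phi,0,0)}-\int_\Omega p\dv\phi=\int_\Omega J\mathcal{K}\cdot P\phi+\int_\Sigma\big(\tau-S_\A(p,u)\N\big)\cdot P\phi,
\end{equation}
where $\mathcal{K}$ is the left side of the first equation in \eqref{sys}.

The linear part of $\sQ$ is the operator $\sA$ given by
\begin{align*}
\br{\sA U,Z}&=\int_\Omega\Big(\frac12\sg v:\sg\phi-\ep Bv_3\cdot\phi\Big)+\int_\Sigma\big((\cL\eta\,e_3-\sigma_0'\nab_*c)\cdot\phi-v_3\,\cL\zeta\big)\\
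&\quad+k\int_\Sigma\Big(c_0\dv_*v-\gamma\Delta_*c+\int_\Sigma c\Big)\chi .
\end{align*}
It is bounded from $X_1$ to $\bV^*$. Put $\sN(U)=\sA U-\sQ(U)$. By \eqref{damped} and \eqref{ibp}, every small strong solution satisfies
\begin{equation}\label{abstract}
U(t)\in\bV,\qquad\sM\dt U+\sA U=\sN(U)\quad\text{in }\bV^* .
\end{equation}
The converse is Lemma \ref{compare}.

\subsection{Coercivity}

The rest of the paper depends on the following observation.

\begin{prop}\label{coercive}
There are universal $\ep\in(0,1]$ and $\alpha>0$ such that $\br{\sA U,U}\ge2\alpha\norm{U}_{X_1}^2$ for all $U\in\bV$.
\end{prop}

\begin{proof}
Take $\phi=v+\ep B\eta$, $\zeta=\eta$ and $\chi=c$. The two terms $\int_\Sigma v_3\cL\eta$ cancel, and $kc_0+\sigma_0'=\ep$. Therefore
\[
\br{\sA U,U}=\frac12\norm{\sg v}_0^2+\ep\int_\Sigma\cL\eta\,|D|\eta+k\Big(\gamma\norm{\nab_*c}_{\Sigma,0}^2+\Big(\int_\Sigma c\Big)^2\Big)+\ep R,
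\]
where
\[
R=\int_\Omega\Big(\frac12\sg v:\sg B\eta-Bv_3\cdot(v+\ep B\eta)\Big)-\int_\Sigma\nab_*c\cdot(v+\sigma_0'B\eta).
\]
In this proof the implicit constants do not depend on $\ep$. Let
\[
G=\norm{v}_1^2+\ep\norm{\eta}_{\Sigma,3/2}^2+k\norm{c}_{\Sigma,1}^2 .
\]
The first three terms of $\br{\sA U,U}$ sum to at least a multiple of $G$. This follows from the Korn and Poincar\'e inequalities, $\sigma_0>0$ and $\int_\Sigma\eta=0$. Next, $kc_0=\ep+|\sigma_0'|$ gives $\norm{c}_{\Sigma,1}\ls(G/\ep)^{1/2}$ and $|\sigma_0'|\norm{c}_{\Sigma,1}\ls G^{1/2}$. By \eqref{B},
\[
|R|\ls\norm{v}_1\big(\norm{v}_1+\norm{\eta}_{\Sigma,3/2}+\norm{c}_{\Sigma,1}\big)+|\sigma_0'|\norm{c}_{\Sigma,1}\norm{\eta}_{\Sigma,3/2}\ls\ep^{-1/2}G .
\]
Thus $\ep R$ is absorbed when $\ep$ is small. Once $\ep$ is fixed, $G$ is comparable to $\norm{U}_{X_1}^2$.
\end{proof}

\section{Estimates of the nonlinearity}\label{sec_nlin}

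For $j=0,1$ let $Y_j$ be the space of functionals
\[
\br{F,Z}=\int_\Omega f\cdot\phi+\int_\Sigma(g\cdot\phi+h\chi),\qquad\norm{F}_{Y_j}=\norm{f}_j+\norm{g}_{\Sigma,j+1/2}+\norm{h}_{\Sigma,j}.
\]

\begin{lem}\label{nonlinear}
If $\norm{U}_{X_2},\norm{U'}_{X_2}\le\rho\le\delta$, then
\begin{align}
\norm{\sN(U)}_{Y_j}&\ls\rho\norm{U}_{X_{j+2}}\qquad(j=0,1),\label{N1}\\
\norm{\sN(U)-\sN(U')}_{\bV^*}&\ls\rho\norm{U-U'}_{X_1}.\label{N2}
\end{align}
Consequently, if $U\in\XX_T$ and $\sup_{[0,T]}\norm{U}_{X_2}\le\rho\le\delta$, then
\begin{equation}\label{N3}
\norm{\sN(U)}_{L^2Y_1}+\norm{\dt\sN(U)}_{L^2\bV^*}\ls\rho\norm{U}_{\XX_T}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1:} The form of $\sN$.

The list $w=(v,\theta,\nab\theta,\vartheta,\bar c,\nab\Psi v_3)$ is linear in $U$, and $\norm{w}_i\ls\norm{U}_{X_i}$ for $i=1,2,3$. Let $\sa$ stand for any $C^2$ function of $w$ that vanishes at $w=0$, and let $\sa^\sharp$ stand for a constant plus such a function. Suppressing indices and finite sums, the chain rule gives in $\Omega$
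\begin{gather*}
\nab u=\nab v+\sa\nab w,\qquad\nab(P\phi)=\nab\phi+\sa\nab\phi+\sa^\sharp\nab w\,\phi,\\
\mathcal{I}=\sa\nab w,\qquad(M-I)Bv_3=\sa\nab w .
\end{gather*}
On $\Sigma$ we have $\eta=\theta$ and $c=\bar c$. Using \eqref{piola} and $\sigma'\in C^2$, we find
\begin{gather*}
P^T\tau=\cL\eta\,e_3-\sigma_0'\nab_*c+\sa\nab_*w,\qquad m=\int_\Sigma c+\int_\Sigma(W-1)\tilde c=\int_\Sigma c+\int_\Sigma\sa\nab_*w,\\
\cR=c_0\dv_*v-\gamma\Delta_*c+\sa\nab_*w+\sa\nab_*^2c+\sa^\sharp\nab_*w\nab_*c .
\end{gather*}
Hence $\br{\sN(U),Z}$ is a finite sum of integrals of five shapes:
\begin{gather*}
\int_\Omega\sa\nab w\,(\phi\text{ or }\nab\phi),\qquad\int_\Omega\sa^\sharp\nab w\nab w\,\phi,\qquad\int_\Sigma\sa\nab_*w\,\Big(\phi,\ \chi\text{ or }\int_\Sigma\chi\Big),\\
\int_\Sigma\sa\nab_*^2c\,\chi,\qquad\int_\Sigma\sa^\sharp\nab_*w\nab_*c\,\chi .
\end{gather*}

\emph{Step 2:} Products.

By Lemma \ref{tools}(2), both $w$ and $\sa$ are $O(\rho)$ in $H^2(\Omega)$, and hence in $H^{3/2}(\Sigma)$. Their differences at $U$ and $U'$ are $O(\norm{U-U'}_{X_1})$ in $H^1(\Omega)$, and hence in $H^{1/2}(\Sigma)$. The table lists the products we need, all of which follow from Lemma \ref{tools}(1) or H\"older's inequality. In the last column the difference falls on one factor at a time.
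\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{term}&\text{for \eqref{N1}}&\text{for \eqref{N2}}\\ \hline
\sa\nab w\text{ in }\Omega&H^2\cdot H^{j+1}\subset H^{j+1}&H^1\cdot H^1,\ H^2\cdot H^0\subset H^0\\
\nab w\nab w\text{ in }\Omega&H^1\cdot H^{j+1}\subset H^j&H^0\cdot H^1\subset L^{4/3}\\
\sa\nab_*w\text{ on }\Sigma&H^{3/2}\cdot H^{j+1/2}\subset H^{j+1/2}&H^{1/2}\cdot H^{1/2},\ H^{3/2}\cdot H^{-1/2}\subset H^{-1/2}\\
\sa\nab_*^2c\text{ on }\Sigma&H^{3/2}\cdot H^j\subset H^j&H^{1/2}\cdot H^0,\ H^{3/2}\cdot H^{-1}\subset H^{-1}\\
\nab_*w\nab_*c\text{ on }\Sigma&H^{j+1/2}\cdot H^1\subset H^j&H^{-1/2}\cdot H^1,\ H^{1/2}\cdot H^0\subset H^{-1}
\end{array}
\]
The additional factor $\sa^\sharp$ in rows two and five is a bounded multiplier on the target spaces. When the difference falls on it, the remaining product lies in $H^0$ by the middle column with $j=0$. We then use the last inclusion of the same row.

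In row one, an integral against $\nab\phi$ is integrated by parts. This produces an interior density in $H^j(\Omega)$ and a boundary density in $H^{j+1/2}(\Sigma)$, so the middle column proves \eqref{N1}. The last column proves \eqref{N2}, because $\nab\phi\in H^0(\Omega)$, $\phi\in L^4(\Omega)\cap H^{1/2}(\Sigma)$ and $\chi\in H^1(\Sigma)$.

Finally, \eqref{N2} applied to $U(t)$ and $U(t')$ shows that $\sN(U)$ is locally absolutely continuous in $\bV^*$, with $\norm{\dt\sN(U)}_{\bV^*}\ls\rho\norm{\dt U}_{X_1}$. Together with \eqref{N1} this gives \eqref{N3}.
\end{proof}

The compatibility conditions enter only through the next lemma. For $F\in\bV^*$ write
\[
\norm{F}_\circ=\sup\{\br{F,Z}:Z\in\bV,\ \norm{Z}_{X_0}\le1\}.
\]

\begin{lem}\label{initial}
If $\norm{U}_{X_2}\le\delta$ and \eqref{compat} holds, then $\norm{\sQ(U)}_\circ\ls\norm{U}_{X_2}$.
\end{lem}

\begin{proof}
Integrate the viscous term of $\sA$ by parts and use \eqref{N1}. This gives
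\[
\br{\sQ(U),Z}=\int_\Omega f\cdot\phi+\int_\Sigma(g\cdot\phi+h\chi-v_3\cL\zeta),\qquad\norm{f}_0+\norm{g}_{\Sigma,1/2}+\norm{h}_{\Sigma,0}\ls\norm{U}_{X_2}.
\]
Integrating by parts in the definition of $\sQ$ instead identifies $g=P^T(\sg_\A u\,\N+\tau)$. By \eqref{compat} the vector in parentheses is parallel to $\N$, so $g_*=0$ by \eqref{piola}. Now \eqref{ntrace} gives $|\int_\Sigma g\cdot\phi|\ls\norm{g}_{\Sigma,1/2}\norm{\phi}_0$ for $\phi\in V$. Also $|\int_\Sigma v_3\cL\zeta|\ls\norm{v}_2\norm{\zeta}_{\Sigma,1}$.
\end{proof}

\section{Linear estimates}\label{sec_lin}

In this section $M$ is any symmetric matrix field with
\begin{equation}\label{Msmall}
\sup_{[0,T]}\big(\norm{M-I}_2+\norm{\dt M}_0\big)\le\delta,
\end{equation}
and $\sM$ is built from it as before. We consider solutions $U\in H^1_{\rm loc}([0,T];\bV)$ of
\begin{equation}\label{linear}
\sM\dt U+\sA U=F\quad\text{in }\bV^*,\qquad U(0)=U_0 .
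\end{equation}

We first record what Stokes regularity gives at a fixed time. If $F\in Y_j$ with $j\in\{0,1\}$, then testing with $(\phi,0,0)$ shows that $v$ solves the problem of Lemma \ref{stokes} with data $f-M\dt z+\ep Bv_3$ and $g-\cL\eta\,e_3+\sigma_0'\nab_*c$. So there is a unique $p\in L^2(\Omega)$ with
\begin{equation}\label{pressure}
\br{\sM\dt U+\sA U-F,(\phi,0,0)}=\int_\Omega p\dv\phi\qquad\text{for all }\phi\in\Hb,
\end{equation}
and, whenever the right side below is finite,
\begin{equation}\label{elliptic}
\norm{v}_{j+2}+\norm{p}_{j+1}\ls\norm{F}_{Y_j}+\norm{\dt z}_j+\norm{v_3}_{\Sigma,j+1/2}+\norm{\eta}_{\Sigma,j+5/2}+\norm{c}_{\Sigma,j+3/2}.
\end{equation}
Testing with $(0,\zeta,0)$ gives $\dt\eta=v_3$, since both sides have zero mean.

\begin{prop}\label{linprop}
Assume \eqref{Msmall}.
\begin{enumerate}
\item Every solution of \eqref{linear} satisfies
\begin{equation}\label{energy}
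\sup_{[0,T]}\norm{U}_{X_0}+\norm{U}_{L^2X_1}\ls\norm{U_0}_{X_0}+\norm{F}_{L^2\bV^*}.
\end{equation}
In particular, solutions are unique.
\item Let $U_0\in\bV\cap X_2$, and suppose that
\[
K:=\norm{U_0}_{X_2}+\norm{F(0)-\sA U_0}_\circ+\norm{F}_{L^2Y_1}+\norm{\dt F}_{L^2\bV^*}<\infty .
\]
Then \eqref{linear} has a solution, and $\norm{U}_{\XX_T}\ls K$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\br{\sM Z,Z}\simeq\norm{Z}_{X_0}^2$. By symmetry of $M$, for $Z=(\phi,\zeta,\chi)\in H^1_{\rm loc}([0,T];\bV)$,
\begin{equation}\label{mass}
\Big|\br{\sM\dt Z,Z}-\frac12\frac{d}{dt}\br{\sM Z,Z}\Big|\le\frac12\norm{\dt M}_0\norm{\phi}_{L^4}^2\le\alpha\norm{Z}_{X_1}^2 .
\end{equation}
Testing \eqref{linear} with $U$ and using Proposition \ref{coercive} proves (1). We prove (2) in three steps.

\emph{Step 1:} Existence and the temporal derivative.

We solve the time-differentiated equation. For $\dot U\in L^2(0,T;\bV)$ and $Z\in C^1_c([0,T);\bV)$ put
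\[
\beta(\dot U,Z)=\int_0^T\big(\br{\sA\dot U,Z}-\br{\sM\dot U,\dt Z}\big),\qquad\ell(Z)=\int_0^T\br{\dt F,Z}+\br{F(0)-\sA U_0,Z(0)},
\]
and $|Z|^2=\norm{Z(0)}_{X_0}^2+\norm{Z}_{L^2X_1}^2$. Then $|\ell(Z)|\ls K|Z|$, while Proposition \ref{coercive} and \eqref{mass} give $|Z|^2\ls\beta(Z,Z)$. Lemma \ref{lions} yields $\dot U$ with $\beta(\dot U,\cdot)=\ell$ and $\norm{\dot U}_{L^2X_1}\ls K$. Let $U=U_0+\int_0^t\dot U$. Integrating by parts in time,
\[
0=\ell(Z)-\beta(\dot U,Z)=\int_0^T\br{\sM\dt U+\sA U-F,\dt Z}.
\]
Every element of $C_c^\infty((0,T);\bV)$ is such a $\dt Z$, so $U$ solves \eqref{linear}.

\emph{Step 2:} Horizontal derivatives.

Move $(M-I)\dt z$ to the right side. Then $U$ solves \eqref{linear} with $M=I$ and a forcing $G$ such that $\norm{G}_{L^2Y_1}\ls K$. This equation is invariant under horizontal translations. It therefore commutes with $\Lambda_n$, the operator $1-\Delta_*$ cut off to horizontal frequencies of size at most $n$. Uniformly in $n$,
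\[
\norm{\Lambda_nG}_{\bV^*}\ls\norm{G}_{Y_1},\qquad\norm{\Lambda_nU_0}_{X_0}\ls\norm{U_0}_{X_2}.
\]
Applying \eqref{energy} to $\Lambda_nU$ and letting $n\to\infty$, we obtain
\[
\sup_{[0,T]}\big(\norm{\eta}_{\Sigma,3}^2+\norm{c}_{\Sigma,2}^2\big)+\int_0^T\big(\norm{(1-\Delta_*)z}_1^2+\norm{\eta}_{\Sigma,7/2}^2+\norm{c}_{\Sigma,3}^2\big)\ls K^2 .
\]

\emph{Step 3:} Vertical derivatives.

The last bound controls $v_3=z_3-\ep|D|\eta$ in $L^2H^{5/2}(\Sigma)$. So \eqref{elliptic} with $j=1$ bounds $v$, and hence $z$, in $L^2H^3$. Lemma \ref{tools}(3) then bounds $\sup\norm{z}_2$, and $\dt\eta=v_3$ bounds $\sup\norm{\dt\eta}_{\Sigma,1/2}$.
\end{proof}

\section{Proof of main results}\label{sec_main}

\subsection{Boundedness and decay}\label{sec_decay}

We first return from $U$ to the original unknowns. For $M=JP^TP$, Lemma \ref{tools}(2) and the chain rule give
\begin{equation}\label{Mbound}
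\norm{M-I}_2+\norm{\dt M}_0\ls\norm{U}_{X_2}+\norm{\dt\eta}_{\Sigma,1/2}.
\end{equation}
If $\dt\eta=v_3$, then the right side is $\ls\norm{U}_{X_2}$, so \eqref{Msmall} holds for small solutions of \eqref{abstract}.

\begin{lem}\label{compare}
Let $U\in\XX_T$ solve \eqref{abstract}, with $m(0)=0$ and $\sup\norm{U}_{X_2}\le\delta$. Then there is a unique $p$ for which $(u,p,\eta,c)$ is a strong solution of \eqref{sys}. At almost every time,
\[
\E\ls\norm{U}_{X_2}^2\qquad\text{and}\qquad\D\ls\norm{U}_{X_3}^2+\norm{\dt U}_{X_1}^2 .
\]
\end{lem}

\begin{proof}
The $\zeta$ and $\chi$ components of \eqref{abstract} are $\dt\eta=v_3$ and \eqref{damped}. Define $p$ by \eqref{pressure} with $F=\sN(U)$. Multiplication by $P$ is an automorphism of $\Hb$, so \eqref{ibp} shows that \eqref{pressure} is equivalent to the momentum equation together with the stress condition. Thus \eqref{sys} holds for this $p$ and no other.

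In particular \eqref{compat} holds at almost every time. Testing $\sM\dt U=-\sQ(U)$ with $\dt U$ and using Lemma \ref{initial}, we get $\norm{\dt U}_{X_0}\ls\norm{U}_{X_2}$. For $j=0,1$, the identity $\dt\eta=v_3$ and the bounds \eqref{ntrace} and \eqref{B} give
\[
\norm{\dt\eta}_{\Sigma,j+3/2}\ls\norm{U}_{X_{j+2}},\qquad\norm{\dt^2\eta}_{\Sigma,j-1/2}\ls\norm{\dt v}_j\ls\norm{\dt U}_{X_j}.
\]
By \eqref{equiv}, \eqref{elliptic} and \eqref{N1},
\[
\norm{\dt u}_j+\norm{p}_{j+1}\ls\norm{U}_{X_{j+2}}+\norm{\dt U}_{X_j}.
\]
These bounds and \eqref{equiv} control every term of $\E$ when $j=0$, and every term of $\D$ when $j=1$.
\end{proof}

By \eqref{equiv}, the next result implies Theorem \ref{thm1}.

\begin{thm}\label{apriori}
A strong solution of \eqref{sys}, \eqref{normal} with $\sup_{[0,T]}\norm{U}_{X_2}\le\delta$ satisfies $\norm{U}_{\XX_T}\ls\norm{U(0)}_{X_2}$ and \eqref{main}.
\end{thm}

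\begin{proof}
Let $s$ be a time at which \eqref{compat} holds, and let $\XX_{s,T}$ denote the path space over $[s,T]$. On this interval $U$ is the unique solution of \eqref{linear} with $F=\sN(U)$, and $F(s)-\sA U(s)=-\sQ(U(s))$. Proposition \ref{linprop}, Lemma \ref{initial} and \eqref{N3} give
\[
\norm{U}_{\XX_{s,T}}\ls\norm{U(s)}_{X_2}+\delta\norm{U}_{\XX_{s,T}}.
\]
The last term is finite, so it can be absorbed. Hence $\norm{U}_{\XX_{s,T}}\ls\norm{U(s)}_{X_2}$ for almost every $s$, and then for every $s$ because $U$ is continuous in $X_2$.

In particular, $y(t)=\norm{U(t)}_{X_2}^2$ satisfies $y(t)+\int_s^Ty\le Cy(s)$ for $s\le t\le T$, with $C$ universal. Therefore
\[
(t-s)\,y(t)\le C\int_s^ty\le C^2y(s).
\]
So $y$ is at least halved over every interval of length $2C^2$, and $y(t)\ls e^{-\lambda t}y(0)$ with $\lambda=(\log2)/(2C^2)$. Lemma \ref{compare} and \eqref{equiv} now give \eqref{main}.
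\end{proof}

\subsection{Global well-posedness}\label{sec_gwp}

The same estimates construct the solution.

\begin{proof}[Proof of Theorem \ref{thm2}]
The data determine $U_0=(z_0,\eta_0,\tilde c_0-c_0)\in\bV\cap X_2$, with $\norm{U_0}_{X_2}^2\simeq\E_0$. Fix $0<T\le\infty$ and let $r=C_1\norm{U_0}_{X_2}$, where $C_1$ is a large universal constant. We take $\kappa$ so small that $r$ is small. Consider
\[
\mathcal{B}=\{\tilde U\in\XX_T:\tilde U(0)=U_0,\ \norm{\tilde U}_{\XX_T}\le r\}.
\]
Elements of $\mathcal{B}$ need not take values in $\bV$, and Lemma \ref{nonlinear} did not require this. For large $C_1$ the set $\mathcal{B}$ contains the path
\[
\big(e^{t(\Delta-1)}z_0,\ e^{-t|D|}\eta_0,\ e^{t(\Delta_*-1)}(\tilde c_0-c_0)\big),
\]
where $z_0$ is first extended to $H^2(\Sigma\times\mathbb{R})$. By weak lower semicontinuity of the norms, $\mathcal{B}$ is complete in the metric
\[
d(U,U')=\sup_{[0,T]}\norm{U-U'}_{X_0}+\norm{U-U'}_{L^2X_1}.
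\]

Given $\tilde U\in\mathcal{B}$, let $U=\mathcal{T}\tilde U$ solve \eqref{linear} with $M=M(\tilde\eta)$ and $F=\sN(\tilde U)$. Here \eqref{Msmall} holds by \eqref{Mbound}, and $F(0)-\sA U_0=-\sQ(U_0)$. Proposition \ref{linprop}(2), Lemma \ref{initial} and \eqref{N3} give
\[
\norm{U}_{\XX_T}\le C\big(\norm{U_0}_{X_2}+r^2\big)\le r,
\]
provided $C_1\ge2C$ and $2Cr\le1$. Thus $\mathcal{T}$ maps $\mathcal{B}$ into itself.

If also $U'=\mathcal{T}\tilde U'$, then $U-U'$ solves \eqref{linear} with $M=M(\tilde\eta)$, zero initial value, and forcing
\[
Z\mapsto\br{\sN(\tilde U)-\sN(\tilde U'),Z}-\int_\Omega\big(M(\tilde\eta)-M(\tilde\eta')\big)\dt z'\cdot\phi .
\]
The integral is $\ls\norm{\tilde\eta-\tilde\eta'}_{\Sigma,1/2}\norm{\dt z'}_1\norm{\phi}_1$. So \eqref{energy} and \eqref{N2} give $d(U,U')\ls r\,d(\tilde U,\tilde U')$, and $\mathcal{T}$ is a contraction for small $r$. Take $T=\infty$. The fixed point solves \eqref{abstract}, so it is a strong solution by Lemma \ref{compare}, and it obeys \eqref{main} by Theorem \ref{apriori}. The claim about $\Theta$ was noted after \eqref{equiv}.

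Finally, let $U'$ come from any strong solution on $[0,T]$ with the same data. It is continuous in $X_2$, and Theorem \ref{apriori} gives $\norm{U'}_{\XX_t}\le r$ as long as $\sup_{[0,t]}\norm{U'}_{X_2}\le\delta$, if $C_1$ is large. Since $r<\delta$, a continuity argument shows that $U'\in\mathcal{B}$. Thus $U'$ is the fixed point of $\mathcal{T}$ on $[0,T]$, which is the restriction of the global solution. The pressures agree by Lemma \ref{compare}.
\end{proof}

\appendix

\section{Analytic tools}\label{app}

The facts collected here are classical, and none of them involves the free boundary.

\begin{lem}\label{tools}
The following hold.
\begin{enumerate}
\item On $\Sigma$ with $n=2$, or on $\Omega$ with $n=3$ and nonnegative integer indices, multiplication is bounded from $H^{s_1}\times H^{s_2}$ to $H^s$ if $s\le\min(s_1,s_2)$, $s_1+s_2>0$ and $s<s_1+s_2-n/2$.
\item Let $\Phi$ be $C^2$ near $0$ with $\Phi(0)=0$. If $w,w'$ are small in $H^2(\Omega)$, then $\norm{\Phi(w)}_2\ls\norm{w}_2$ and $\norm{\Phi(w)-\Phi(w')}_j\ls\norm{w-w'}_j$ for $j=0,1$.
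\item Let $f\in L^2(0,T;H^{s+a})$ and $\dt f\in L^2(0,T;H^{s-a})$, either on $\Sigma$ with $a>0$, or on $\Omega$ with $(s,a)=(2,1)$. Then $f\in C([0,T];H^s)$ and, uniformly in $T$,
\[
\sup_{[0,T]}\norm{f}_{H^s}^2\ls\norm{f(0)}_{H^s}^2+\int_0^T\big(\norm{f}_{H^{s+a}}^2+\norm{\dt f}_{H^{s-a}}^2\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1) see \cite{BH}. Item (2) follows from the chain rule and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. For (3), integrate $\frac{d}{dt}\norm{f}_{H^s}^2\le2\norm{f}_{H^{s+a}}\norm{\dt f}_{H^{s-a}}$, after extending $f$ to $\Sigma\times\mathbb{R}$ in the second case.
\end{proof}

\begin{lem}[{Lions \cite[Chapter III, Theorem 1.1]{L}}]\label{lions}
Let $H$ be a Hilbert space and $H_0\subset H$ a subspace with a norm $|\cdot|\ge\norm{\cdot}_H$. Let $\beta$ be bilinear on $H\times H_0$ and continuous in its first argument, with $\beta(Z,Z)\ge a|Z|^2$ on $H_0$ for some $a>0$. If $\ell$ is linear on $H_0$ and $|\ell(Z)|\le K|Z|$, then there is $Y\in H$ with $\beta(Y,\cdot)=\ell$ and $\norm{Y}_H\le K/a$.
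\end{lem}

\begin{proof}
Write $\beta(\cdot,Z)=(\cdot,\mathcal{J}Z)_H$. Then $a|Z|\le\norm{\mathcal{J}Z}_H$, so $\mathcal{J}Z\mapsto\ell(Z)$ is a functional of norm at most $K/a$ on the range of $\mathcal{J}$. Represent it by the Riesz theorem.
\end{proof}

\begin{lem}[Stokes regularity; compare \cite{B1}]\label{stokes}
Let $j\in\{0,1\}$, $f\in H^j(\Omega)$ and $g\in H^{j+1/2}(\Sigma)$. Suppose that $v\in V$ satisfies
\[
\frac12\int_\Omega\sg v:\sg\phi=\int_\Omega f\cdot\phi+\int_\Sigma g\cdot\phi\qquad\text{for all }\phi\in V .
\]
Then there is a unique $p\in L^2(\Omega)$ such that the identity holds for all $\phi\in\Hb$ once $\int_\Omega p\dv\phi$ is added on the right. Moreover $\norm{v}_{j+2}+\norm{p}_{j+1}\ls\norm{f}_j+\norm{g}_{\Sigma,j+1/2}$.
\end{lem}

\begin{proof}
The map $\dv:\Hb\to L^2(\Omega)$ is onto: use Bogovski\u{\i}'s theorem \cite[Section III.3]{Ga} for functions of zero mean, and $\tilde be_3$ for constants. This gives $p$. With Korn's inequality it also bounds $\norm{v}_1+\norm{p}_0$ by the norm of the data in $(\Hb)^*$. Applying this bound to horizontal difference quotients controls $\nab_*^iv$ in $H^1$ and $\nab_*^ip$ in $L^2$ for $i\le j+1$. The remaining derivatives are read off, in order, from
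\[
\p_3v_3=-\dv_*v,\qquad\p_3p=\Delta v_3+f_3,\qquad\p_3^2v_*=\nab_*p-\Delta_*v_*-f_* .\qedhere
\]
\end{proof}

\end{document}
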